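\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\St}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Stabilization of state-dependent regime-switching processes from discrete time observations: a supermartingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shao and Xi on the almost sure stabilization of state-dependent regime-switching diffusions by sampled feedback. Once the control still to be applied in the current sampling period is subtracted from the state, one use of It\^o's formula produces a nonnegative supermartingale. A law of large numbers then bounds the sample Lyapunov exponent. No coupling and no moment estimate for the solution is needed. The resulting criterion has weaker hypotheses and gives exponential convergence, with a sampling error of order $\tau$ instead of $\sqrt\tau$. It also repairs the original criterion, whose three spectral inequalities cannot hold simultaneously.
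\end{abstract}

\section{Introduction}

Consider the controlled diffusion in $\R^d$
\begin{equation}\label{sde}
\dd X(t)=\big[a(X(t),\La(t))-b(\La(\delta(t)))X(\delta(t))\big]\dd t+\sigma(X(t),\La(t))\,\dd W(t),
\end{equation}
with $(X(0),\La(0))=(x_0,i_0)$. Here $\tau>0$ is the sampling period, $\delta(t)=\lfloor t/\tau\rfloor\tau$ is the latest observation time, and $W$ is a Wiener process for a filtration $(\F_t)$ to which $(X,\La)$ is adapted. The regime $\La$ takes values in a finite set $\St$ and jumps from $i$ to $j$ at rate $q_{ij}(X(t))$. As usual, this means that $\La$ is c\`adl\`ag and that, for the conservative $Q$-matrices $Q_x=(q_{ij}(x))$,
\begin{equation}\label{mart}
f(\La(t))-\int_0^t (Q_{X(s)}f)(\La(s))\,\dd s\quad\text{is a martingale for every } f:\St\to\R .
\end{equation}
The problem is to find conditions on the gain $b$ and the period $\tau$ under which $X(t)\to0$ almost surely.

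Mao \cite{Mao13} initiated the stabilization of switching diffusions from sampled states, and You et al.\ \cite{You} treated almost sure stability by Lyapunov functionals. Shao \cite{Shao17} and Song et al.\ \cite{Song} allowed the regime to be sampled too. Li et al.\ \cite{LMMY} added a response lag and obtained criteria involving stationary averages. In these works $\La$ is a Markov chain independent of $W$.

The state-dependent case is the subject of Shao and Xi \cite[Theorem 3.4]{SX}; our references to that paper concern its arXiv version. Their proof places $\La$ between two Markov chains driven by one Poisson measure, a construction developed further in \cite{Shao22}. Conditionally on this measure, they estimate $X(t)-X(\delta(t))$ and then $X(t)$ in mean square. H\"older's inequality leaves three exponential functionals, which are bounded by a spectral decomposition and a result of \cite{BGM}. Finally, an argument from \cite{You} converts the moment bounds into almost sure convergence.

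The present proof has two steps. First, an explicit quadratic function of $X(t)$ and $X(\delta(t))$, suitably discounted, is a nonnegative supermartingale, however $\La$ switches. This bounds the whole path of $|X|^2$ by the exponential of an additive functional of $\La$. Second, \eqref{mart} bounds the long-run average of that functional. The outcome is
\[
\limsup_{t\to\infty}\frac1t\log|X(t)|^2\le \bar\mu(C)-2\mu^*(b)+3L\tau\,\mu^*(|b|)\quad\text{a.s.},
\]
in the notation introduced below. The theorem of Shao and Xi follows by Jensen's inequality.

One feature of that theorem needs to be stated at the outset. It requires each of three exponential factors to decay, and these requirements are incompatible (Remark \ref{rem}). The meaningful assertion, to which the estimate (3.17) of \cite{SX} leads, requires only that their product decay. We prove this stronger assertion, without using the incompatibility.

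The ingredients have well-known antecedents. Absorbing pending control into the state is the idea of Artstein's reduction \cite{Art}. Lyapunov functions that depend on the time to the next sample come from sampled-data control \cite{NHT,Fri}; see \cite{LDJ} for an impulsive approach to stochastic systems. Discounting by an additive functional of the regime appears in \cite{LMMY}, and martingale convergence is a standard route to pathwise stability \cite{Mao99}. Our contribution is the function \eqref{V} and the argument it makes possible.

Section 2 lists the assumptions and proves three elementary lemmas on the switching. Section 3 contains the supermartingale and the main result. Like Theorem 3.4 of \cite{SX}, these sections concern two regimes. Appendix A proves the extension to any finite number of regimes indicated in \cite{SX}.

\section{Preliminary results}

For $f:\St\to\R$ and a probability $\mu$ on $\St$, write $\|f\|=\max_i|f(i)|$ and $\mu(f)=\sum_i\mu_if(i)$. We use the following conditions.
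\begin{itemize}
\item[(\textbf H)] The function $b:\St\to\R$ is non-decreasing, and there are a non-decreasing $C:\St\to\R$ and a constant $M_a>0$ such that, for all $x$ and $i$,
\[
2\langle x,a(x,i)\rangle+\|\sigma(x,i)\|_{\rm HS}^2\le C(i)|x|^2,\qquad |a(x,i)|\le M_a|x|.
\]
\item[(\textbf Q)] $\St=\{1,2\}$, and the Borel functions $q_{12}$, $q_{21}$ are bounded and bounded away from zero.
\end{itemize}
Both are among the hypotheses of \cite[Theorem 3.4]{SX}. Our results apply to every solution of \eqref{sde}--\eqref{mart}, so the regularity assumed there for well-posedness plays no role. Nor do we need the conditions imposed there on the sum $q_{12}+q_{21}$.

As in \cite{SX}, let $\bar Q$ and $Q^*$ be the conservative $Q$-matrices with
\[
\bar q_{12}=\sup_xq_{12}(x),\quad \bar q_{21}=\inf_xq_{21}(x),\qquad
q^*_{12}=\inf_xq_{12}(x),\quad q^*_{21}=\sup_xq_{21}(x).
\]
They are irreducible, and we denote their invariant probabilities by $\bar\mu$ and $\mu^*$. Thus $\bar\mu_2=\bar q_{12}/\bar r$ and $\mu_2^*=q_{12}^*/r^*$, where $\bar r=\bar q_{12}+\bar q_{21}$ and $r^*=q_{12}^*+q_{21}^*$.

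\begin{lem}\label{comp}
Assume {\rm(\textbf Q)}. For each non-decreasing $f$ there is a deterministic function $\varepsilon(t)$, tending to $0$ as $t\to\infty$, such that
\begin{equation}\label{mix}
\mu^*(f)-\varepsilon(t)\le\E[f(\La(s+t))\mid\F_s]\le\bar\mu(f)+\varepsilon(t),\qquad s,t\ge0.
\end{equation}
In particular, $\mu^*(f)\le\bar\mu(f)$.
\end{lem}

\begin{proof}
It suffices to treat $f=\one_{\{2\}}$. By \eqref{mart}, the process $I=f(\La)$ has drift
\[
q_{12}(X)(1-I)-q_{21}(X)I\le\bar q_{12}(1-I)-\bar q_{21}I=\bar r(\bar\mu_2-I).
\]
Hence $\e^{\bar rt}(I(t)-\bar\mu_2)$ is a supermartingale, and $\E[I(s+t)\mid\F_s]\le\bar\mu_2+\e^{-\bar rt}$. The drift is also at least $r^*(\mu_2^*-I)$, so $\e^{r^*t}(I(t)-\mu_2^*)$ is a submartingale. This gives the lower bound $\mu_2^*-\e^{-r^*t}$.
\end{proof}

\begin{lem}\label{avg}
Assume {\rm(\textbf Q)}. If $f$ and $g$ are non-decreasing, then
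\[
\limsup_{t\to\infty}\frac1t\int_0^t\big[f(\La(s))-g(\La(\delta(s)))\big]\dd s\le\bar\mu(f)-\mu^*(g)\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
Let $\xi_n$ be the mean of the integrand over $[n\tau,(n+1)\tau)$. It is $\F_{(n+1)\tau}$-measurable and bounded by $\|f\|+\|g\|$. Given $\varepsilon>0$, \eqref{mix} provides an integer $k$ such that
\[
m_n:=\E[\xi_n\mid\F_{(n-k)\tau}]\le\bar\mu(f)-\mu^*(g)+\varepsilon,\qquad n\ge k.
\]
Along each residue class of $n$ modulo $k+1$, the variables $\xi_n-m_n$ are bounded martingale differences, so their averages tend to $0$ a.s.\ by the strong law for martingales. Hence $\limsup_n n^{-1}\sum_{j<n}\xi_j\le\bar\mu(f)-\mu^*(g)+\varepsilon$ a.s. The integral over $[\delta(t),t]$ is bounded, and we conclude by letting $\varepsilon\downarrow0$ along a sequence.
\end{proof}

The last lemma is a standard form of Jensen's inequality. It serves only to translate our criterion into that of \cite{SX}. Let $\lambda(A)$ denote the largest real part of an eigenvalue of a matrix $A$.

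\begin{lem}\label{jensen}
Let $Q$ be an irreducible conservative $Q$-matrix on $\St$ with invariant probability $\mu$. For every $f:\St\to\R$,
\[
\mu(f)\le\lambda(Q+\diag f),\qquad \mu(f)\le\log\lambda\big(\diag(\e^f)\,\e^{\tau Q}\big).
\]
\end{lem}

\begin{proof}
In both cases the Perron--Frobenius theorem gives a positive eigenvector $v$ for the eigenvalue $\lambda$ in question. In the first case, $u-1\ge\log u$ yields
\[
\lambda=f(i)+\sum_{j\ne i}q_{ij}(v_j/v_i-1)\ge f(i)+(Q\log v)(i).
\]
In the second, concavity yields $\log\lambda+\log v=f+\log(\e^{\tau Q}v)\ge f+\e^{\tau Q}\log v$. Integrate each inequality against $\mu$.
\end{proof}

\section{Almost sure stability of the controlled system}

Put
\[
L=\max\{\|C\|+M_a,\ \|b\|\},\qquad g=2b-3L\tau|b|,
\]
and
\[
A(t)=\int_0^t\big[C(\La(s))-g(\La(\delta(s)))\big]\dd s .
\]
The next lemma is the main step. It uses nothing about the switching rates.

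\begin{lem}\label{key}
Assume {\rm(\textbf H)} and $2L\tau\le1$. Then $\sup_{t\ge0}\e^{-A(t)}|X(t)|^2<\infty$ a.s.
\end{lem}

\begin{proof}
Let $\beta(t)=b(\La(\delta(t)))$ and $y(t)=X(\delta(t))$, and let $h(t)=\delta(t)+\tau-t$ be the time to the next observation. Omitting the argument $t$, define
\begin{equation}\label{V}
Z=X-\beta hy,\qquad V=|Z|^2+L|\beta|h^2|y|^2 .
\end{equation}
Since $|\beta|\le L$ and $Lh\le\frac12$, we have $|X|^2\le2V$ and
\begin{equation}\label{elem}
\begin{gathered}
2|X||y|\le2|Z||y|+|y|^2,\\
\big||X|^2-V\big|=\big|2\beta h\langle Z,y\rangle-|\beta|(L-|\beta|)h^2|y|^2\big|\le|\beta|h\big(2|Z||y|+|y|^2\big).
\end{gathered}
\end{equation}

\emph{Between observations}, $\beta$ and $y$ are constant and $\dd h=-\dd t$. The control therefore cancels: $\dd Z=a\,\dd t+\sigma\,\dd W$, with $a$ and $\sigma$ evaluated at $(X,\La)$. It\^o's formula gives $\dd V=G\,\dd t+2\langle Z,\sigma\,\dd W\rangle$, where, by (\textbf H) and \eqref{elem},
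\begin{equation}\label{flow}
\begin{aligned}
G&=2\langle X,a\rangle+\|\sigma\|_{\rm HS}^2-2\beta h\langle y,a\rangle-2L|\beta|h|y|^2\\
&\le C(\La)|X|^2+|\beta|h\big(2M_a|X||y|-2L|y|^2\big)\\
&\le C(\La)V+|\beta|h\Big[(\|C\|+M_a)\big(2|Z||y|+|y|^2\big)-2L|y|^2\Big]\\
&\le C(\La)V+L|\beta|h\big(2|Z||y|-|y|^2\big)\\
&\le\big(C(\La)+L\tau|\beta|\big)V .
\end{aligned}
\end{equation}
The last step uses $2|Z||y|-|y|^2\le|Z|^2\le V$.

\emph{At an observation time} $n\tau$, the function $h$ jumps from $0$ to $\tau$. Thus $V(n\tau-)=|X(n\tau)|^2$, which we take as a convention when $n=0$. With $\beta=\beta(n\tau)$, the inequalities $\beta^2\le L|\beta|$ and $1+u\le\e^u$ give
\begin{equation}\label{jump}
V(n\tau)=\big[(1-\beta\tau)^2+L|\beta|\tau^2\big]V(n\tau-)\le\e^{J_n}V(n\tau-),
\qquad J_n:=\tau\big(2L\tau|\beta|-2\beta\big).
\end{equation}

Now set
\[
B(t)=\int_0^t\big[C(\La(s))+L\tau|\beta(s)|\big]\dd s+\sum_{0\le n\le t/\tau}J_n .
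\]
By \eqref{flow} and \eqref{jump}, the process $\e^{-B}V$ has nonpositive drift and nonpositive jumps. Hence
\[
0\le\e^{-B(t)}V(t)\le|x_0|^2+2\int_0^t\e^{-B}\langle Z,\sigma\,\dd W\rangle .
\]
The right side is a nonnegative continuous local martingale. It converges a.s.\ to a finite limit, so its paths are a.s.\ bounded. The lemma follows, because $|X|^2\le2V$ and $B-A=h(2L\tau|\beta|-2\beta)$ is bounded.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(\textbf H)}, {\rm(\textbf Q)} and $2L\tau\le1$. For every initial value,
\begin{equation}\label{gamma}
\limsup_{t\to\infty}\frac1t\log|X(t)|^2\le\gamma:=\bar\mu(C)-2\mu^*(b)+3L\tau\,\mu^*(|b|)\quad\text{a.s.},
\end{equation}
where $\log0=-\infty$. If $\gamma<0$, then a.s.\ $X(t)\to0$ exponentially fast.
\end{thm}

\begin{proof}
The map $u\mapsto2u-3L\tau|u|$ is increasing because $3L\tau<2$, so $g$ is non-decreasing. Lemma \ref{avg} gives $\limsup_{t\to\infty}A(t)/t\le\bar\mu(C)-\mu^*(g)=\gamma$ a.s. Now apply Lemma \ref{key}.
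\end{proof}

To recover the theorem of Shao and Xi, we recall their constants:
\begin{gather*}
K(\tau)=2\tau(2\|C\|+M_a+\|b\|)\,\e^{(2\|C\|+3M_a+\|b\|)\tau},\qquad
\kappa=\sqrt{\frac{K(\tau)}{1-K(\tau)}},\\
\eta_{3,C}=-\lambda(\bar Q+3\diag C),\qquad
\bar\lambda_1(f)=\lambda\big(\diag(\e^f)\e^{\tau\bar Q}\big),\qquad
\lambda_1^*(f)=\lambda\big(\diag(\e^f)\e^{\tau Q^*}\big).
\end{gather*}
They write $K(\tau)$ with $\max_iC(i)$ and $\max_ib(i)$. These equal $\|C\|$ and $\|b\|$ when $C\ge0$, as they assume, and $b\ge0$, as their proof requires. For negative gains see Remark \ref{signed}.

\begin{cor}\label{cor}
Assume {\rm(\textbf H)}, {\rm(\textbf Q)}, $b\ge0$ and $K(\tau)<1$. For $\theta>0$ put
\[
\rho_\theta=\e^{-\eta_{3,C}}\big[\lambda_1^*(-6\theta b)\,\bar\lambda_1(6\kappa\theta b)\big]^{1/\theta}.
\]
Then, for every initial value,
\begin{equation}\label{rho}
\limsup_{t\to\infty}\frac1t\log|X(t)|^2\le\frac13\log\rho_\theta\quad\text{a.s.}
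\end{equation}
Thus $X(t)\to0$ a.s.\ whenever some $\rho_\theta$ is less than $1$. In particular, as asserted in \cite[Theorem 3.4]{SX}, this holds if
\begin{equation}\label{three}
\eta_{3,C}>0,\qquad\lambda_1^*(-6b)<1,\qquad\bar\lambda_1(6\kappa b)<1 .
\end{equation}
\end{cor}

\begin{proof}
We have $2L\tau\le K(\tau)<1$ and $K(\tau)\le\kappa$. So Theorem \ref{main} applies, and $3L\tau\le2\kappa$. Since $\mu^*(|b|)=\mu^*(b)\le\bar\mu(b)$, Lemma \ref{jensen} gives
\[
3\gamma\le\bar\mu(3C)+\frac1\theta\,\mu^*(-6\theta b)+\frac1\theta\,\bar\mu(6\kappa\theta b)\le\log\rho_\theta .
\]
Finally, \eqref{three} implies $\rho_1<1$.
\end{proof}

\begin{rem}\label{rem}
Condition \eqref{three} is never satisfied. By Lemma \ref{jensen}, its last two inequalities imply $\mu^*(b)>0$ and $\kappa\bar\mu(b)<0$. This contradicts $\mu^*(b)\le\bar\mu(b)$, for any $\kappa\ge0$ and any non-decreasing $b$. The first inequality also fails whenever $C\ge0$. The substance of Corollary \ref{cor} is therefore \eqref{rho}. Up to a constant, $\rho_1^{t/3}$ is the bound displayed in \cite[(3.17)]{SX}. The choice $\theta=\tau$ accounts for the length of a sampling period when the integral of $b(\La(\delta(s)))$ is written as a sum. The corollary covers both normalizations.
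\end{rem}

\begin{rem}\label{signed}
It is mentioned in \cite{SX} that the gains need not all be positive. If negative gains are admitted, the literal statement with \eqref{three} acquires no new case, by Remark \ref{rem}. Theorem \ref{main} does cover such gains, and the proof of the corollary then gives \eqref{rho} with $\lambda_1^*(6\kappa\theta|b|)$ in place of $\bar\lambda_1(6\kappa\theta b)$. Some such change is necessary. Indeed, for $a=0$, $\sigma=0$, $C=0$, $b\equiv-1$ and $\frac12<K(\tau)<1$, one has $\rho_\theta=\e^{6-6\kappa}<1$ but $X(n\tau)=(1+\tau)^nx_0$.
\end{rem}

\begin{exa}
Let $d=1$, $a(x,i)=ix$ and $\sigma(x,i)=x$ for $i=1,2$, with $q_{12}(x)=2-\sin^2x$ and $q_{21}(x)=1+\sin^2x$. Without control, every nonzero solution grows exponentially. Here $C=(3,5)$, $M_a=2$, $\bar\mu=(\frac13,\frac23)$ and $\mu^*=(\frac23,\frac13)$. Take $b=(3,6)$. Bounding each eigenvalue by the largest row sum gives $\rho_\theta\le\e^{15-18+36\kappa}$, so $\rho_\theta<1$ for small $\tau$. Theorem \ref{main} gives more: $L=7$ and $\gamma=-\frac{11}3+84\tau$, so the system is stable for all $\tau<11/252\approx0.044$. The requirement $K(\tau)<1$ alone forces $\tau<0.02$.
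\end{exa}

\section*{Appendix A: More than two regimes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\St=\{1,\dots,M\}$. For conservative $Q$-matrices, write $Q\preceq Q'$ if
\begin{equation}\label{order}
\sum_{l\ge m}q_{il}\le\sum_{l\ge m}q'_{jl}\qquad\text{whenever } m\le i\le j\ \text{ or }\ i\le j<m .
\end{equation}
As rows sum to zero, this is the order used in \cite{SX}. Replace (\textbf Q) by the assumption made there: the rates are bounded, and $Q^*\preceq Q_x\preceq\bar Q$ for all $x$, with irreducible $Q^*$ and $\bar Q$. Let $\mu^*$ and $\bar\mu$ be their invariant probabilities. \emph{Then Theorem \ref{main} and Corollary \ref{cor} hold unchanged.}

Only Lemma \ref{comp} used $M=2$. Since $\e^{t\bar Q}f\to\bar\mu(f)$ and $\e^{tQ^*}f\to\mu^*(f)$, it suffices to show that, for non-decreasing $f$,
\begin{equation}\label{semi}
(\e^{tQ^*}f)(\La(s))\le\E[f(\La(s+t))\mid\F_s]\le(\e^{t\bar Q}f)(\La(s)).
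\end{equation}
For Markov chains this comparison is classical \cite[Chapter 5]{Chen}. Here is a direct proof in our setting.

Suppose that $\phi$ is non-decreasing, $i\le j$ and $\phi(i)=\phi(j)$. Then $\phi$ is a constant plus a nonnegative combination of the functions $\one_{\{m,\dots,M\}}$ with $m\le i$ or $m>j$. So \eqref{order} gives
\begin{equation}\label{touch}
Q_x\phi(i)\le\bar Q\phi(j)\quad\text{for all }x.
\end{equation}
For $0\le u\le T:=s+t$, let $\psi_u=\e^{(T-u)\bar Q}f$ and $\phi_u(i)=\min_{j\ge i}\psi_u(j)$. Then $\phi_u$ is non-decreasing, $\phi_u\le\psi_u$, $\phi_T=f$, and $u\mapsto\phi_u$ is Lipschitz. Fix $i$ and a point $u\in(0,T)$ of differentiability, and let $j\ge i$ attain the minimum. Then $\phi_u(i)=\phi_u(j)=\psi_u(j)$. The nonnegative function $v\mapsto\psi_v(j)-\phi_v(i)$ vanishes at $u$, so
\[
\partial_u\phi_u(i)=\partial_u\psi_u(j)=-\bar Q\psi_u(j)\le-\bar Q\phi_u(j)\le-Q_x\phi_u(i).
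\]
The first inequality holds because $\psi_u-\phi_u$ is nonnegative and vanishes at $j$, and the second is \eqref{touch}. By \eqref{mart} and integration by parts, $\phi_u(\La(u))$ is a supermartingale on $[0,T]$. Hence $\E[f(\La(T))\mid\F_s]\le\phi_s(\La(s))\le\psi_s(\La(s))$, which is the upper bound in \eqref{semi}. Reversing the order of $\St$ reverses $\preceq$ and makes $-f$ non-decreasing, so the same argument gives the lower bound. \qed

\end{document}
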